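\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\pd}{{p'(\cdot)}}
\newcommand{\dm}{\,d\mu}
\allowdisplaybreaks

\title{A covering proof of the endpoint theorems for the maximal operator
on~$L^{p(\cdot)}$ over spaces of homogeneous type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Shalukhina proved that, on a space of homogeneous type, the Muckenhoupt and
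Nekvinda conditions make the Hardy--Littlewood maximal operator bounded
on~$L^\pp$ whenever $p_->1$, even if $p_+=\infty$. On a bounded space the
Muckenhoupt condition alone is a criterion. We give a short, self-contained
proof, whose core is an elementary inequality for the median of the exponent on
a ball and two applications of the Vitali covering lemma. It needs no dyadic
cubes, no $A_\infty$ theory, and no approximation of the exponent. We also
reprove the companion theorem that $p_->1$ is necessary exactly on non-atomic
spaces. In both results the assumption of Borel semiregularity is removed.

\medskip\noindent
\textbf{MSC~2020:} 42B25, 46E30, 30L99.
\end{abstract}

\section{Introduction}
On a space of homogeneous type $(\Omega,d,\mu)$, the Hardy--Littlewood maximal
operator is given by
\[
Mf(x):=\sup_{B\ni x}|f|_B,
\qquad |f|_B:=\frac1{\mu(B)}\int_B|f|\dm,
\]
where $B$ runs over balls. Shalukhina~\cite{S26} recently obtained two theorems
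on the boundedness of~$M$ on the variable Lebesgue space $L^\pp(\Omega,\mu)$, one
for each of the extreme values $p_-=1$ and $p_+=\infty$. We give simpler proofs
of both. The measure in~\cite{S26} is Borel-semiregular; since we never use the
Lebesgue differentiation theorem, we can omit this hypothesis.

The first theorem concerns the condition $p_->1$. Its necessity
on~$\mathbb{R}^n$ is due to Cruz-Uribe, Fiorenza, and Neugebauer~\cite{CFN03} for
upper semicontinuous exponents and to Diening et al.~\cite{DHHMS09} in general.
Karlovych and Shalukhina~\cite{KS25} treated reverse doubling spaces.

\begin{theorem}[Lower endpoint]\label{th:lower}
For a space of homogeneous type $(\Omega,d,\mu)$, the following are equivalent:
\begin{enumerate}
\item[\textnormal{(a)}] there are no atoms, that is, $\mu(\{x\})=0$ for all
$x\in\Omega$;
\item[\textnormal{(b)}] every exponent for which $M$ is bounded on
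$L^\pp(\Omega,\mu)$ has $p_->1$.
\end{enumerate}
\end{theorem}

The second theorem is the main result of~\cite{S26}. On~$\mathbb{R}^n$, the case
$p_+<\infty$ is \cite[Theorem~4.52]{CUF13}, which builds on work of
Nekvinda~\cite{N04}, Kopaliani~\cite{K07}, and Lerner~\cite{L10}. Unbounded
exponents were admitted by Adamadze, Diening, and Kopaliani~\cite{ADK}. The two
conditions in the statement are recalled in Definitions~\ref{def:N}
and~\ref{def:A}.

\begin{theorem}[Upper endpoint]\label{th:main}
Let $(\Omega,d,\mu)$ be a space of homogeneous type, and let
$p(\cdot):\Omega\to[1,\infty]$ be measurable with $p_->1$.
\begin{enumerate}
\item[\textnormal{(a)}] If $\Omega$ is \emph{unbounded} and $p(\cdot)$ satisfies
the Muckenhoupt and Nekvinda conditions, then $M$ is bounded on
$L^\pp(\Omega,\mu)$.
\item[\textnormal{(b)}] If $\Omega$ is \emph{bounded}, then $M$ is bounded on
$L^\pp(\Omega,\mu)$ \emph{if and only if} $p(\cdot)$ satisfies the Muckenhoupt
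condition.
\end{enumerate}
The bound for~$M$ depends only on $(p')_+$, $[p]_\mathcal{A}$, and the structural
constants, together with $[p]_\mathcal{N}$ in~\textnormal{(a)} and $\mu(\Omega)$
in~\textnormal{(b)}.
\end{theorem}

The proof in~\cite{S26}, modelled on~\cite{ADK}, passes to adjacent dyadic grids
and dualizes a Calder\'on--Zygmund decomposition. It then combines a Jensen-type
inequality with the power decay of $A_\infty$ weights, and reaches $p_+=\infty$
by approximating the exponent. Three later papers give other routes to
boundedness, all stated for $p_+<\infty$. Shalukhina's short proof of Diening's
averaging criterion~\cite{S26b} uses dyadic cubes and a reverse H\"older
inequality. The $A_1$ characterization of Gon\c{c}alves, Oikari, and
Roberts~\cite{GOR} on~$\mathbb{R}^n$ uses sparse domination and duality. Lerner's
integral test~\cite{L26}, also on~$\mathbb{R}^n$, rests on his earlier
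$\mathcal{A}_\infty$ criterion.

We work directly with balls and with the given exponent. Suppose that
$\|f\|_\pp\le1$ and that $|f|_B$ is much larger than $t\ge1$. Let $m$ be a median
of~$p(\cdot)$ on~$B$, and put $\alpha:=t^{m-1}$. The Muckenhoupt condition lets
us replace $p(\cdot)$ by~$m$ and $p'(\cdot)$ by~$m'$, at the heights $t$
and~$\alpha$ respectively. One Vitali covering handles all balls with about the
same~$\alpha$, and a second handles all balls with the same~$t$. Summing two
geometric series then bounds the large values of~$Mf$. The small values are
controlled by the maximal theorem for constant exponents.

Several ideas are borrowed. Using two maximal estimates in place of a reverse
H\"older inequality is the strategy of Christ and Fefferman~\cite{CF83} and
Lerner~\cite{L08} for $A_p$ weights. The dual height~$\alpha$ is an explicit
substitute for the parameter in~\cite[Lemma~3.1]{L10}, and
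Theorem~\ref{th:large} is a version of the local estimate
\cite[Theorem~1.2]{L10}. Lemma~\ref{le:median} is a median counterpart of known
harmonic-mean estimates \cite[Theorem~4.5.7]{DHHR11}, \cite[Section~2.3]{L26},
and $(t,\alpha)$ resembles the admissible pairs of~\cite[Section~3.1]{GOR}. The
treatment of small values goes back to~\cite{N04}. Our contribution is the use
of medians to link the two coverings.

Sections~\ref{sec:var} and~\ref{sec:cover} contain standard preliminaries.
Section~\ref{sec:lower} proves Theorem~\ref{th:lower} and is not used afterwards.
The main argument occupies Section~\ref{sec:large}, and Theorem~\ref{th:main} is
deduced from it in Section~\ref{sec:main}.

\section{Variable Exponents and Decay at Infinity}\label{sec:var}
An \emph{exponent} is a measurable function $p(\cdot):\Omega\to[1,\infty]$. Its
essential infimum and supremum are $p_-$ and~$p_+$, and its conjugate is defined
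by $1/p+1/p'=1$. We set $t^\infty:=0$ for $0\le t\le1$ and $t^\infty:=\infty$ for
$t>1$, so that
\begin{equation}\label{eq:scale}
(\theta t)^r\le\theta\,t^r
\quad\text{for }0<\theta\le1,\ t\ge0,\ 1\le r\le\infty.
\end{equation}
The space $L^\pp(\Omega,\mu)$ consists of the measurable~$f$ with
$\|f\|_\pp<\infty$, where
\[
\varrho_\pp(f):=\int_\Omega|f|^p\dm,
\qquad
\|f\|_\pp:=\inf\{\lambda>0:\varrho_\pp(f/\lambda)\le1\}.
\]
In integrals and pointwise inequalities we write $p$ for $p(x)$. We quote three
textbook facts \cite[Lemmas~2.1.14 and~3.2.20, Corollary~3.2.14]{DHHR11}.

\begin{lemma}[Basic properties]\label{le:basic}
For every exponent $p(\cdot)$ and all measurable $f,g$:
\begin{enumerate}
\item[\textnormal{(a)}] \emph{(unit ball)} $\|f\|_\pp\le1$ if and only if
$\varrho_\pp(f)\le1$; hence, by~\eqref{eq:scale},
$\|f\|_\pp\le\max\{1,\varrho_\pp(f)\}$;
\item[\textnormal{(b)}] \emph{(H\"older's inequality)}
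$\int_\Omega|fg|\dm\le2\,\|f\|_\pp\|g\|_\pd$;
\item[\textnormal{(c)}] \emph{(norm conjugate formula)}
$\|g\|_\pd\le2\sup\{\int_\Omega|hg|\dm:\|h\|_\pp\le1\}$.
\end{enumerate}
\end{lemma}

\begin{definition}\label{def:N}
Suppose $\mu(\Omega)=\infty$. The \emph{Nekvinda condition} requires that, for
some $p_\infty\in[1,\infty]$,
\[
[p]_\mathcal{N}:=\|1\|_{s(\cdot)}<\infty,
\quad\text{where}\quad
\frac1{s(x)}:=\bigg|\frac1{p(x)}-\frac1{p_\infty}\bigg|.
\]
\end{definition}

Infinite measure forces $[p]_\mathcal{N}\ge1$. It also forces $p_\infty\ge p_-$,
since otherwise $s(\cdot)$ would be essentially bounded and no positive constant
would lie in $L^{s(\cdot)}$.

\begin{lemma}[Changing the exponent below height one]\label{le:N}
Assume the Nekvinda condition, and put $\lambda:=1/[p]_\mathcal{N}$. If
$0\le h\le1$, then
\[
\varrho_\pp(\lambda h)\le\varrho_{p_\infty}(h)+1
\quad\text{and}\quad
\varrho_{p_\infty}(\lambda h)\le\varrho_\pp(h)+1.
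\]
\end{lemma}
\begin{proof}
Since $\varrho_{s(\cdot)}(\lambda)\le1$, it is enough to check that
$(\lambda h)^a\le h^b+\lambda^s$ when $a,b$ are $p(x),p_\infty$ in either order.
If $a\ge b$, the left side is at most~$h^b$. If $a<b=\infty$, then $s=a$ and it
is at most~$\lambda^s$. If $a<b<\infty$, then $a/b+a/s=1$ and Young's inequality
applies.
\end{proof}

\section{Coverings and the Muckenhoupt Condition}\label{sec:cover}
In a \emph{space of homogeneous type}, $d$ is a symmetric quasi-metric with
$d(x,z)\le\kappa\,(d(x,y)+d(y,z))$, and the balls $B(x,r):=\{y:d(x,y)<r\}$ are
measurable with
\[
0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty.
\]
We call $\kappa$ and~$C_\mu$ the structural constants. Such a space is bounded
exactly when $\mu(\Omega)<\infty$ \cite[Lemma~1.9]{BC96}. As in~\cite{S26},
maximal functions are understood to be measurable; this is automatic when balls
are open.

Each ball comes with a center and a radius. For $B=B(x,r)$, put
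$B^*:=B(x,5\kappa^2r)$. We fix a constant $D=D(\kappa,C_\mu)\ge1$ such that
\[
\mu(B^*)\le D\,\mu(B)\quad\text{for every ball }B.
\]
Our only geometric tool is the following form of the Vitali covering lemma
(cf.~\cite[Chapter~III]{CW71}).

\begin{lemma}[Covering]\label{le:cover}
Let $v,w:\Omega\to[0,\infty]$ be measurable. There is a measurable set~$U$ with
$\int_Uv\dm\le\int_\Omega w\dm$ that contains every ball~$B$ satisfying
\begin{equation}\label{eq:cover}
\int_{B^*}v\dm\le\int_Bw\dm.
\end{equation}
\end{lemma}
\begin{proof}
Fix $n\in\mathbb{N}$ and consider the balls of radius at most~$n$ that
satisfy~\eqref{eq:cover}. For $j=1,2,\ldots$ in turn, select a maximal collection
of those with radii in $(2^{-j}n,2^{1-j}n]$ that are disjoint from one another
and from the balls already selected. The selected balls~$B_i$ are countably
many, because $\mu$ is $\sigma$-finite. Every ball under consideration meets
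some~$B_i$ of at least half its radius, and so lies in~$B_i^*$. The set
$V_n:=\bigcup_iB_i^*$ satisfies
\[
\int_{V_n}v\dm\le\sum_i\int_{B_i^*}v\dm\le\sum_i\int_{B_i}w\dm
\le\int_\Omega w\dm.
\]
Take $U:=\liminf_{n\to\infty}V_n$ and apply Fatou's lemma.
\end{proof}

The choice $v=t$, $w=D|f|$ gives $t\,\mu(\{Mf>t\})\le D\,\|f\|_1$. Marcinkiewicz
interpolation with the trivial $L^\infty$ bound yields the classical estimate
\begin{equation}\label{eq:HL}
\|Mf\|_r\le2Dr'\,\|f\|_r
\quad\text{for constant }r\in(1,\infty].
\end{equation}

\begin{definition}\label{def:A}
The \emph{Muckenhoupt condition} requires that
\[
[p]_\mathcal{A}:=\sup_B\frac{\|\one_B\|_\pp\|\one_B\|_\pd}{\mu(B)}<\infty.
\]
\end{definition}

Clearly $[p']_\mathcal{A}=[p]_\mathcal{A}$, and H\"older's inequality gives
$[p]_\mathcal{A}\ge\frac12$. The condition is necessary for the boundedness
of~$M$. Indeed, write $\|M\|$ for the operator norm on~$L^\pp$. From
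$|f|_B\one_B\le Mf$ we get $|f|_B\|\one_B\|_\pp\le\|M\|$ whenever
$\|f\|_\pp\le1$. Taking the supremum over such~$f$ and using
Lemma~\ref{le:basic}(c), we obtain
\begin{equation}\label{eq:nec}
[p]_\mathcal{A}\le2\,\|M\|.
\end{equation}

\section{Necessity of $p_->1$: Nested Balls}\label{sec:lower}
We iterate the logarithmic lower bound for $\int_BMf$ that underlies Stein's
$L\log L$ theorem~\cite{St69}, in the spirit of the self-improvement theorem of
Lerner and Ombrosi~\cite{LO10}.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Suppose $a$ is an atom. Following~\cite{S26}, take $p(a)=1$ and $p=2$ elsewhere.
Then $p_-=1$, while $\|f\|_\pp$ and $\|f\|_2$ are both comparable to
$|f(a)|+\|f\one_{\Omega\setminus\{a\}}\|_2$. Thus $M$ is bounded on~$L^\pp$
by~\eqref{eq:HL}, and (b) fails.

Now suppose that there are no atoms and that $M$ is bounded on~$L^\pp$. Choose an
integer $n\ge4\,\|M\|$, and define $\delta\in(0,1)$ by $(2C_\mu)^{n\delta}=2$. We
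show that $p_-\ge1/(1-\delta)$. Put
\[
b(B):=\sup\bigg\{\int_B|f|\dm:\|f\|_\pp\le1\bigg\},
\]
which is finite by H\"older's inequality.

Fix $x\in\Omega$ and let $B_0:=B(x,1)$. Obtain $B_{i+1}$ from~$B_i$ by halving
the radius until the measure first drops to $\mu(B_i)/2$ or below; this happens
because $\mu(\{x\})=0$. Then $\mu(B_i)/(2C_\mu)\le\mu(B_{i+1})\le\mu(B_i)/2$.
For $\|f\|_\pp\le1$,
\[
\|M\|\,b(B_i)\ge\int_{B_i}Mf\dm
\ge\sum_{j=i}^{i+n-1}\mu(B_j\setminus B_{j+1})\,|f|_{B_j}
\ge\frac n2\int_{B_{i+n}}|f|\dm.
\]
Hence $b(B_{i+n})\le b(B_i)/2$. By the choice of~$\delta$, with $c_x$ independent
of~$k$,
\begin{equation}\label{eq:decay}
b(B_{kn})\le2^{-k}b(B_0)\le c_x\,\mu(B_{kn})^\delta,\qquad k\ge0.
\end{equation}

Let $1<r<1/(1-\delta)$, so that $\delta r'>1$, and let
$E:=\{p\le r\}\cap B(x_0,R)$ for any $x_0$ and~$R$. If $F:=E\cap B_{kn}$ has
measure in $(0,1]$, then $\mu(F)^{-1/r}\one_F$ lies in the unit ball of~$L^\pp$,
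whence $\mu(F)^{1/r'}\le b(B_{kn})$. By~\eqref{eq:decay},
$\mu(E\cap B_{kn})/\mu(B_{kn})\to0$ as $k\to\infty$.

Given $\varepsilon>0$, each $x\in E$ is therefore the center of a ball~$B$ of
radius at most~$1$ with $\mu(E\cap B^*)\le\varepsilon\mu(B)$: take $B^*=B_{kn}$
with $k$ large. All these balls lie in $W:=B(x_0,\kappa(R+1))$.
Lemma~\ref{le:cover} with $v=\one_E$ and $w=\varepsilon\one_W$ gives
$\mu(E)\le\varepsilon\mu(W)$, so $\mu(E)=0$. As $R$ was arbitrary, $p>r$ almost
everywhere.
\end{proof}

\section{A Median Inequality and the Large Values of $Mf$}\label{sec:large}
Throughout this section $p(\cdot)$ satisfies the Muckenhoupt condition, and
\[
A:=[p]_\mathcal{A},\qquad K:=8AD\ge4D.
\]
A number $m\in[1,\infty]$ is a \emph{median} of~$p(\cdot)$ on~$B$ if each of the
sets $B\cap\{p\le m\}$ and $B\cap\{p\ge m\}$ has measure at least $\mu(B)/2$. A
median always exists, and its conjugate~$m'$ is a median of~$p'(\cdot)$.

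\begin{lemma}[Median inequality]\label{le:median}
Let $m<\infty$ be a median of~$p(\cdot)$ on a ball~$B$. If $t\ge1$ and
$t^m\mu(B)\le1$, then
\[
\int_{B^*}(t/K)^p\dm\le t^m\mu(B).
\]
\end{lemma}
\begin{proof}
Put $\tau:=\mu(B)^{-1/m}$, so that $1\le t\le\tau$, and let
$E:=B\cap\{p\le m\}$. Since $\varrho_\pp(\tau\one_E)\le\tau^m\mu(B)=1$,
H\"older's inequality and the Muckenhoupt condition give
\[
\frac{\tau\mu(B)}2\le\int_{B^*}\tau\one_E\dm\le2\,\|\one_{B^*}\|_\pd
\le\frac{2AD\,\mu(B)}{\|\one_{B^*}\|_\pp}.
\]
Thus $\|(2\tau/K)\one_{B^*}\|_\pp\le1$, and $\int_{B^*}(\tau/K)^p\dm\le\frac12$
by~\eqref{eq:scale}. Where $p\le m$, we have $(t/K)^p\le t^m/K$. Where $p>m$,
including where $p=\infty$, we have
\[
(t/K)^p\le(t/\tau)^m(\tau/K)^p=t^m\mu(B)\,(\tau/K)^p.
\]
Integration over~$B^*$ gives the bound $t^m\mu(B)\,(D/K+\frac12)\le t^m\mu(B)$.
\end{proof}

The lemma holds equally for~$p'(\cdot)$, with the same~$K$. We use both versions
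in the next theorem, which contains the whole difficulty of
Theorem~\ref{th:main}.

\begin{theorem}[Large values]\label{th:large}
Assume in addition that $p_->1$, and put $q:=(p')_+<\infty$ and $L:=2(2K)^q$. If
$\|f\|_\pp\le1$, then
\begin{equation}\label{eq:large}
\int_{\{Mf>L\}}\bigg(\frac{Mf}{2KL}\bigg)^p\dm\le8\,\varrho_\pp(f).
\end{equation}
\end{theorem}
\begin{proof}
We may take $f\ge0$. After changes on a null set, $p\ge p_-$ and $f<\infty$
everywhere, and $f\le1$ wherever $p=\infty$.

\paragraph*{Step 1: The first covering.}
For integers $j\ge0$, set
\[
\sigma_j:=2^{j(p'-1)},\qquad f_j:=f\one_{\{f>\sigma_j\}}.
\]
Where $p<\infty$, the inequality $f>\sigma_j$ means $2^j<f^{p-1}$. Where
$p=\infty$, every~$f_j$ vanishes. Summing a geometric series, we get
$\sum_j2^jf_j\le2f^p$.

Let $U_j$ be the set provided by Lemma~\ref{le:cover} for $v=\sigma_j$ and
$w=f_j$, and define $G:=\sup_{j\ge0}2^j\one_{U_j}$. Since $2^{jp'}=2^j\sigma_j$,
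\begin{equation}\label{eq:G}
\int_\Omega G^{p'}\dm\le\sum_{j\ge0}2^j\int_{U_j}\sigma_j\dm
\le\sum_{j\ge0}2^j\int_\Omega f_j\dm\le2\,\varrho_\pp(f).
\end{equation}

\paragraph*{Step 2: A single ball.}
Let $t\ge1$, and let $B$ be a ball with $|f|_B>Lt$. We claim that
\begin{equation}\label{eq:ball}
\int_{B^*}(t/K)^p\dm\le\int_Bw_t\dm,
\quad\text{where}\quad w_t:=2tG\,\one_{\{tG\le G^{p'}\}}.
\end{equation}
Let $m$ be a median of~$p(\cdot)$ on~$B$; then $m\ge p_->1$. By H\"older's
inequality and the Muckenhoupt condition,
\[
4At\le Lt<|f|_B\le\frac{2\,\|\one_B\|_\pd}{\mu(B)}\le\frac{2A}{\|\one_B\|_\pp}.
\]
Hence $1\ge\varrho_\pp(2t\one_B)\ge\frac12(2t)^m\mu(B)$, which shows that
$m<\infty$ and $t^m\mu(B)\le1$. Put $\alpha:=t^{m-1}\ge1$, so that
$t^m=\alpha^{m'}=t\alpha$. Lemma~\ref{le:median}, applied to $(p(\cdot),m,t)$ and
to $(p'(\cdot),m',\alpha)$, yields
\begin{equation}\label{eq:pair}
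\int_{B^*}(t/K)^p\dm\le t\alpha\,\mu(B)
\quad\text{and}\quad
\int_{B^*}(\alpha/K)^{p'}\dm\le t\alpha\,\mu(B).
\end{equation}

Choose $j\ge0$ with $\alpha\le2^j<2\alpha$. Then
$\sigma_j\le(2\alpha)^{p'-1}\le\alpha^{-1}(2K)^q(\alpha/K)^{p'}$, and the second
inequality in~\eqref{eq:pair} gives
$\int_{B^*}\sigma_j\dm\le\frac12Lt\,\mu(B)$. As $f_j\ge f-\sigma_j$,
\[
\int_Bf_j\dm\ge Lt\,\mu(B)-\tfrac12Lt\,\mu(B)\ge\int_{B^*}\sigma_j\dm.
\]
Therefore $B\subseteq U_j$, and $G\ge\alpha$ on~$B$. On the set
$B\cap\{p\le m\}$ we have $p'\ge m'$, so $G^{p'-1}\ge\alpha^{m'-1}=t$ and
$w_t\ge2t\alpha$. This set fills at least half of~$B$, whence
$\int_Bw_t\dm\ge t\alpha\,\mu(B)$. The first inequality in~\eqref{eq:pair} now
proves~\eqref{eq:ball}.

\paragraph*{Step 3: The second covering.}
The set $\{Mf>Lt\}$ is the union of the balls considered in Step~2. Thus
Lemma~\ref{le:cover}, with $v=(t/K)^p$ and $w=w_t$, gives
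\[
\int_{\{Mf>Lt\}}(t/K)^p\dm\le\int_\Omega w_t\dm,\qquad t\ge1.
\]
Sum this over $t=2^k$, $k\ge0$. The resulting integrand on the left is at least
$(Mf/(2KL))^p$ on $\{Mf>L\}$: use the term with $2^kL<Mf\le2^{k+1}L$, and note
that the series diverges where $Mf=\infty$. On the right, another geometric
series gives $\sum_kw_{2^k}\le4G^{p'}$. So~\eqref{eq:large} follows
from~\eqref{eq:G}.
\end{proof}

\begin{remark}
Only $p'(\cdot)$ had to be bounded, and only in the estimate of~$\sigma_j$ in
Step~2. This is why unbounded exponents need no separate treatment.
\end{remark}

\section{Proof of the Main Theorem}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{th:main}]
Necessity in~(b) is~\eqref{eq:nec}. For sufficiency, keep the constants $K$, $q$,
$L$ of Section~\ref{sec:large}, and let $f\ge0$ with $\|f\|_\pp\le1$.
Theorem~\ref{th:large} and Lemma~\ref{le:basic}(a) give
\[
\|Mf\,\one_{\{Mf>L\}}\|_\pp\le16KL.
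\]
It remains to bound $\min\{Mf,L\}$.

\paragraph*{Case 1: $\Omega$ is bounded.}
Here $\|1\|_\pp\le\max\{1,\mu(\Omega)\}$, and so
\[
\|M\|\le16KL+L\max\{1,\mu(\Omega)\}.
\]

\paragraph*{Case 2: $\Omega$ is unbounded.}
Put $\lambda:=1/[p]_\mathcal{N}$ and $N:=2Dq$. Since $p_\infty\ge p_-$ and
$(p_-)'=q$, estimate~\eqref{eq:HL} shows that $M$ has norm at most~$N$ on both
$L^{p_-}$ and~$L^{p_\infty}$. Split $f=g+h$, where $g:=f\one_{\{f>1\}}$ and
$h:=f\one_{\{f\le1\}}$.

We have $\varrho_{p_-}(g)\le\varrho_\pp(f)\le1$. Hence $u:=\min\{Mg/N,1\}$
satisfies $\varrho_\pp(u)\le\varrho_{p_-}(u)\le1$, that is, $\|u\|_\pp\le1$.

Lemma~\ref{le:N} gives $\|\lambda h\|_{p_\infty}\le2$. Hence
$v:=\lambda Mh/(2N)$ satisfies $0\le v\le1$ and $\|v\|_{p_\infty}\le1$. A second
application of Lemma~\ref{le:N} gives $\|\lambda v\|_\pp\le2$, that is,
$\|Mh\|_\pp\le4N[p]_\mathcal{N}^2$.

Finally, $\min\{Mf,L\}\le\min\{Mg,L\}+Mh\le LNu+Mh$. Therefore
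\[
\|M\|\le16KL+LN+4N[p]_\mathcal{N}^2.\qedhere
\]
\end{proof}

\end{document}
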